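\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Pseudo-integral polygons of given denominator]{A Scott inequality for pseudo-integral polygons of given denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational polygon is pseudo-integral if its Ehrhart quasi-polynomial is a polynomial. We show that a pseudo-integral polygon with denominator $d\geq 2$ and $i\geq 2$ interior lattice points has at most $d(i-1)+9$ boundary lattice points, and that equality occurs exactly for $d=2$ and $d=5$. The resulting bound $d(i-1)+8$ for the other denominators is sharp for $d=3$, $4$ and $11$. As a consequence, we extend Bohnert's classification of Ehrhart polynomials from denominator $2$ to the denominators $3$, $4$ and $5$, for polygons with an interior lattice point.

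We also construct, for infinitely many $d$, pseudo-integral polygons of denominator $d$ with more than $d^{3/4}(i-1)$ boundary lattice points.
\end{abstract}

\maketitle

\section{Introduction}

The number of lattice points in the integer dilates of a rational polygon can be a polynomial even if the vertices are not lattice points. Such \emph{pseudo-integral} polygons exist for every denominator \cite{MAW05}, and it was asked in \cite{MAM17} whether they can have more boundary lattice points than lattice polygons. Bohnert \cite{Boh24} found the first examples and determined all Ehrhart polynomials that occur for denominator $2$. McAllister and Williford \cite{MW25} gained more boundary points with the denominators $3$, $4$ and $10$. Lis \cite{Lis26} then showed that the number of boundary points is arbitrary if there are at least two interior lattice points and the denominator is unrestricted. In this paper we ask how many boundary points a given denominator allows.

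Polygons are convex, two-dimensional and rational unless we say otherwise. The \emph{denominator} of a rational point $v$ is the least $n\geq 1$ with $nv\in\Z^2$. The denominator of a polygon $P$ is the least common multiple of the denominators of its vertices. We write $i(P)$ and $b(P)$, or just $i$ and $b$, for the numbers of interior and boundary lattice points, and we put $\ehr_P(t)=|tP\cap\Z^2|$ for $t\in\Z_{\geq1}$. Lengths of edges are lattice lengths, and equivalence means affine unimodular equivalence. We refer to \cite{BR15} for Ehrhart theory.

The Ehrhart polynomial of a pseudo-integral polygon carries the same information as the pair $(i,b)$.

\begin{thm}[{\cite[3.1]{MAW05}}]\label{MAW}
If $P$ is pseudo-integral, then every integer dilate $tP$ satisfies Pick's formula and $b(tP)=tb$. Moreover,
\[
\ehr_P(t)=\Big(i+\frac b2-1\Big)t^2+\frac b2t+1 .
\]
\end{thm}

For lattice polygons, Scott \cite{Sco76} proved $b\leq 9$ if $i=1$ and $b\leq 2i+6$ if $i\geq2$. The half-integral case is as follows.

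\begin{thm}[{\cite[1.6]{Boh24}}]\label{Bohnert}
There is a pseudo-integral polygon of denominator $2$ with $i$ interior and $b$ boundary lattice points if and only if $(i,b)=(0,3)$, or $i\geq 1$ and $2\leq b\leq 2i+7$.
\end{thm}

Let $B(d,i)$ be the largest number of boundary lattice points of a pseudo-integral polygon with denominator $d$ and $i\geq2$ interior lattice points. Bounding it by a linear function of $i$ is proposed in \cite[Section 1]{MW25}. For $d\geq3$, the only upper bound known to us is
\[
B(d,i)\leq (d+1)(i+1)+3,
\]
which Bohnert and Springer \cite[1.1]{BS24} proved for all rational polygons. In the other direction, Lis \cite[2.1]{Lis26} obtained $n(i-1)+8$ boundary points with denominator $\lcm(n,n-2)$, so the coefficient of $i$ in his family has order $\sqrt d$. Our main result is the following.

\begin{thm}\label{main}
Let $P$ be a pseudo-integral polygon with denominator $d\geq2$ and $i\geq 2$ interior lattice points. Then
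\[
b\leq\begin{cases} d(i-1)+9&\text{if } d\in\{2,5\},\\ d(i-1)+8&\text{otherwise.}\end{cases}
\]
For $d\in\{2,3,4,5,11\}$ this bound is attained for every $i\geq2$.
\end{thm}

For $d=2$ this is the bound $2i+7$ of Theorem \ref{Bohnert}. For the next three denominators we get the whole range of Ehrhart polynomials.

\begin{thm}\label{classification}
Let $d\in\{3,4,5\}$, and let $i\geq1$ and $b$ be integers. Then $(i+\frac b2-1)t^2+\frac b2t+1$ is the Ehrhart polynomial of a polygon with denominator $d$ if and only if
\[
1\leq b\leq\begin{cases}3i+5&\text{for }d=3,\\ 4i+4&\text{for }d=4,\\ 5i+4&\text{for }d=5.\end{cases}
\]
\end{thm}

Parts of the existence statement are known: see \cite{MW25,Lis26} for $d\in\{3,4\}$ and $b\geq2$, and \cite{Boh24} for $d=3$ and $b=1$. The range $b\leq 5i+4$ was reached in \cite{MW25} with denominator $10$. For $i=1$ we take the upper bound from the computer classification \cite[5.7]{Boh24}. This is the only place where we rely on a computer calculation.

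We do not determine $B(d,i)$ for all $d$. The next result limits how much Theorem \ref{main} can be improved.

\begin{thm}\label{lower}
Let $i\geq2$.
\begin{enumerate}
\item If $d\in\{9,16,36\}$, then $B(d,i)\geq d(i-1)+7$.
\item If $d=n^2(n^2-1)$ with $n\geq2$, then
\[
B(d,i)\geq n^2(n+1)(i-1)+6-n>d^{3/4}(i-1).
\]
\end{enumerate}
\end{thm}

Bohnert's upper bound comes from counting the interior lattice points of $2P$. For general $d$ that count misses Theorem \ref{main} by about $2d$. We use all dilates instead, by averaging the constant coefficient of the Ehrhart quasi-polynomial over a period. This gives a version of Noether's formula, which we rearrange into a sum of non-negative terms.

In Section 2 we study how the lattice points lie on the edges. Section 3 contains all constructions. Noether's formula is proved in Section 4, and in Section 5 we adapt it to polygons with many boundary lattice points. Section 6 completes the proofs.

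\section{The edges of a pseudo-integral polygon}

Let $E$ be a rational segment whose line contains a lattice point $x_0$, and let $g$ be a primitive direction vector. If $E=x_0+[\alpha,\alpha']g$, we call $[\alpha,\alpha']$ the \emph{interval of $E$}. It is unique up to integer translation and, if $E$ is not oriented, up to sign. The point $x_0+\alpha g$ has the same denominator as $\alpha$. We say that a family of intervals \emph{tiles} $[0,\sigma]$ if it subdivides $[0,\sigma]$ after suitable integer translations and changes of sign.

Put $((x))=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$ and $((x))=0$ for $x\in\Z$. If endpoints are counted with weight $\frac12$, the number of lattice points on $tE$ is
\begin{equation}\label{edgecount}
t(\alpha'-\alpha)-((t\alpha'))+((t\alpha)).
\end{equation}

\begin{lemma}\label{edges}
Let $P$ be pseudo-integral, with edges oriented counterclockwise.
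\begin{enumerate}
\item The line of every edge contains lattice points, and the lengths of the edges add up to $b$.
\item The multiset $M$ of all $\alpha'$ and $-\alpha$ in $\Q/\Z$, where $[\alpha,\alpha']$ runs through the intervals of the edges, satisfies $M=-M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be the denominator of $P$. The total length is $b(dP)/d=b$. For $t\equiv1\pmod d$, an edge whose line has no lattice point contributes nothing to $b(tP)=tb$. Letting $t\to\infty$ shows that there is no such edge.

By \eqref{edgecount} we now have $\sum_{\beta\in M}((t\beta))=0$ for all $t$. The function $S(t)=\sum_{\beta\in M}\sin(2\pi t\beta)$ is odd and has period $d$. The Fourier series of $((x))$ gives $\sum_{k\geq1}S(kt)/k=0$ for all $t$, and inclusion--exclusion gives
\[
\sum_{\gcd(k,d)=1}\frac{S(kt)}k=0\qquad\text{for all }t.
\]
Fix $t$. For $k$ prime to $d$, write $S(kt)=\sum_\chi a_\chi\chi(k)$, where $\chi$ runs through the odd Dirichlet characters modulo $d$. Replacing $t$ by $kt$ in the last equation yields $\sum_\chi a_\chi L(1,\chi)\chi(k)=0$ for all such $k$. Since $L(1,\chi)\neq0$, all $a_\chi$ vanish. So $S(t)=0$ for every $t$, which means $M=-M$.
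\end{proof}

We will use the following sufficient condition in the constructions.

\begin{lemma}\label{star}
Let $S$ be a simple rational polygon, not necessarily convex. Suppose that a lattice point $O$ lies on the inner side of every edge at lattice distance $1$, and that the intervals of the edges tile $[0,b]$ with $b\in\Z$. Then $\ehr_S(t)=\frac b2(t^2+t)+1$.
\end{lemma}

\begin{proof}
We may assume $O=0$. Then $S$ is star-shaped with respect to $0$. A lattice point $x\neq0$ in the cone over an edge with primitive outer normal $\xi$ lies on the boundary of $kS$ for the integer $k=\langle\xi,x\rangle$. By \eqref{edgecount} this boundary contains $kb$ lattice points. Now sum over $1\leq k\leq t$.
\end{proof}

\section{Families of pseudo-integral polygons}

We change polygons by moving one end of each horizontal slice of $tP$ at integer height by an integer. This is a form of the cutting and rearranging used in \cite{MAW05,MW25,Lis26}. In particular, the parameter $\gamma$ below performs the reduction of \cite[3.3]{Lis26}. Write $x_+=\max(x,0)$. For positive integers $m$ and $t$ we have
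\begin{equation}\label{rows}
\sum_{0\leq Y\leq t+t/m}\big((m+1)t-mY\big)-\sum_{Y\geq0}(t-mY)_+=t^2+\frac m2(t^2+t),
\end{equation}
where $Y$ runs through integers, because the terms with $Y\geq t$ in the first sum cancel the second sum.

\begin{prop}\label{construction}
Let $m\geq2$ be an integer. Let $f_+,f_-$ be concave piecewise linear functions on $[0,1+\frac1m]$ with the following properties.
\begin{itemize}
\item Each linear piece is $\big(1+p(1-y)\big)/q$ with coprime integers $p$ and $q\geq1$.
\item We have $f_\pm(0)\in\Z$, and $f_++f_-$ vanishes at $1+\frac1m$.
\item The intervals of the segments of the two curves $x=\pm f_\pm(y)$ tile $[0,\sigma]$ with $\sigma\in\Z$.
\end{itemize}
Put $b_0=f_+(0)+f_-(0)+\sigma$ and $\varphi(y)=\min(m,m+1-my)$. Let $i\geq1$ and $\gamma\geq0$ be integers with $b:=m(i-1)+b_0-\gamma\geq\sigma$. Then
\[
P=\Big\{(x,y)\ \Big|\ 0\leq y\leq1+\tfrac1m,\ \ -f_-(y)-(i-1)\varphi(y)+\gamma(1-y)_+\leq x\leq f_+(y)\Big\}
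\]
is a pseudo-integral polygon with $i$ interior and $b$ boundary lattice points.
\end{prop}

\begin{proof}
The lower bound for $x$ is convex and the upper bound is concave. Their difference is $b-\sigma\geq0$ at $y=0$, positive at $y=1$ and zero at $y=1+\frac1m$. So $P$ is a polygon with non-empty slices at all these heights.

Choose an integer $\gamma_0\geq0$ with $b_0+\gamma_0>\sigma$. Let $S$ be the possibly non-convex polygon $-f_-(y)\leq x\leq f_+(y)+\gamma_0(1-y)_+$. The shear $x\mapsto x+\gamma_0(1-y)$ is unimodular and fixes $O=(0,1)$. Hence Lemma \ref{star} applies and gives $\ehr_S(t)=\frac12(b_0+\gamma_0)(t^2+t)+1$.

At an integer height $Y$, the ends of the slices of $tP$ and $tS$ differ by integers. The slice of $tP$ has $(i-1)t\varphi(Y/t)-(\gamma+\gamma_0)(t-Y)_+$ more lattice points. Since $t\varphi(Y/t)=(m+1)t-mY-(t-mY)_+$, equation \eqref{rows} gives
\[
\ehr_P(t)=\frac b2(t^2+t)+(i-1)t^2+1.
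\]
The claim follows from Theorem \ref{MAW}.
\end{proof}

Table \ref{table} lists the functions that we need, with their pieces ordered from bottom to top. The line of a piece contains a lattice point at height $y_0$, and its interval refers to the parameter $\alpha=(y-y_0)/q$. So the table also specifies the heights of the break points. The first piece of $f_+$ has length zero for $A_3$, $B_3$ and $C_2$. The data $A_n$ reproduce the polygons of Lis \cite[2.1]{Lis26}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{c|c|c|c|c|c|c|c}
&$m$&$\sigma$&$b_0$&&$(q,p)$&$y_0$&interval\\\hline\hline
$A_n$&$n$&$2$&$8$&$f_+$&$(1,4)$&$0$&$[0,1-\frac1{n-2}]$\\
$n\geq3$&&&&&$(n-1,n^2)$&$3-n$&$[1-\frac1{n-2},1-\frac1n]$\\
&&&&$f_-$&$(1,0)$&$0$&$[0,1+\frac1n]$\\\hline
$B_n$&$n^2$&$1$&$7$&$f_+$&$(1,4)$&$0$&$[0,1-\frac1{n-2}]$\\
$n\geq3$&&&&&$(n-1,m)$&$3-n$&$[1-\frac1{n-2},1-\frac1n-\frac1m]$\\
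&&&&$f_-$&$(1,0)$&$0$&$[0,\frac1n]$\\
&&&&&$(n^2-n+1,m)$&$1-n$&$[\frac1n,\frac1n+\frac1m]$\\\hline
$C_n$&$n^3+n^2$&$1$&$6-n$&$f_+$&$(1,3-n)$&$0$&$[0,1-\frac1{n-1}]$\\
$n\geq2$&&&&&$(n,n+1)$&$2-n$&$[1-\frac1{n-1},1-\frac n{n^2-1}]$\\
&&&&&$(n^2+n-1,m)$&$3-n^2$&$[1-\frac n{n^2-1},1-\frac1n-\frac1m]$\\
&&&&$f_-$&$(1,0)$&$0$&$[0,\frac1n]$\\
&&&&&$(n^3-n+1,m)$&$1-n^2$&$[\frac1n,\frac1n+\frac1m]$\\\hline
$D_5$&$5$&$2$&$9$&$f_+$&$(1,5)$&$0$&$[0,\frac35]$\\
&&&&&$(3,20)$&$0$&$[\frac15,\frac25]$\\
&&&&$f_-$&$(1,0)$&$0$&$[0,\frac65]$\\\hline
$D_{11}$&$11$&$1$&$8$&$f_+$&$(2,11)$&$0$&$[0,\frac6{11}]$\\
&&&&$f_-$&$(1,0)$&$0$&$[0,\frac4{11}]$\\
&&&&&$(8,11)$&$-4$&$[\frac6{11},\frac7{11}]$
\end{tabular}
\medskip
\caption{Data for Proposition \ref{construction}.}\label{table}
\end{table}

The hypotheses are checked by substitution. At its break points $f_+$ has the value $\frac{n+2}{n-2}$ for $A_n$ and $B_n$, the values $\frac2{n-1}$ and $\frac1{n-1}$ for $C_n$, and the value $3$ for $D_5$. The function $f_-$ has the value $1$ at its break point. At the top we have $f_\pm=\mp1$ for $A_n$ and $D_5$, and $f_\pm=0$ otherwise. The functions are concave because $p/q$ increases.

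For $A_n$, $B_n$ and $C_n$ we get a tiling by applying $\alpha\mapsto\sigma-\alpha$ to the intervals of $f_-$. For $D_5$ the tiling is $[0,\frac35]\cup[\frac35,\frac45]\cup[\frac45,2]$, and for $D_{11}$ it is $[0,\frac6{11}]\cup[\frac6{11},\frac7{11}]\cup[\frac7{11},1]$.

\begin{prop}\label{examples}
There are pseudo-integral polygons with the following invariants.
\begin{enumerate}
\item Denominator $d\in\{3,4\}$, $i\geq1$ and $2\leq b\leq d(i-1)+8$.
\item Denominator $5$, $i\geq1$ and $2\leq b\leq5(i-1)+9$.
\item Denominator $11$, $i\geq1$ and $b=11(i-1)+8$.
\item Denominator $\lcm(n^2,n-2)$, $i\geq1$ and $b=n^2(i-1)+7$, for $n\geq3$.
\item Denominator $n^2(n^2-1)$, $i\geq2$ and $b=n^2(n+1)(i-1)+6-n$, for $n\geq2$.
\item Denominator $d\in\{3,4,5\}$, $i\geq1$ and $b=1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) and (2) we use $A_3$, $A_4$ and $D_5$ with all admissible $\gamma$. For (3), (4) and (5) we use $D_{11}$, $B_n$ and $C_n$ with $\gamma=0$. The vertices coming from $f_\pm$ have the denominators of the endpoints of the intervals. There are two other possible vertices. One lies at height $\frac1m$ and has denominator $m$. The other lies at height $1$, occurs only for $\gamma>0$, and is a lattice point because $f_-=1$ in (1) and (2).

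For (6) we start with the polygons
\begin{gather*}
\conv\big((0,1),(\tfrac13,-1),(-\tfrac13,0)\big),\qquad \conv\big((0,1),(\tfrac12,-1),(-\tfrac14,0)\big),\\
\conv\big((0,1),(\tfrac15,-1),(-\tfrac15,0),(-\tfrac25,1)\big).
\end{gather*}
All edges have lattice distance $1$ from the origin. In the given order their intervals are
\[
[0,\tfrac13],[\tfrac13,\tfrac23],[\tfrac23,1];\qquad[0,\tfrac12],[\tfrac12,\tfrac34],[\tfrac34,1];\qquad[0,\tfrac15],[\tfrac25,\tfrac35],[\tfrac15,\tfrac25],[\tfrac35,1].
\]
By Lemma \ref{star} each polygon has the Ehrhart polynomial $\frac12(t^2+t)+1$. Moving the vertex $(-\frac1d,0)$ by $i-1$ to the left preserves convexity and adds $(i-1)\sum_{|Y|\leq t}(t-|Y|)=(i-1)t^2$ lattice points to the $t$-th dilate.
\end{proof}

Theorem \ref{lower} follows from (4) with $n=3,4,6$ and from (5), where $d^{3/4}<n^3$.

\section{Noether's formula for pseudo-integral polygons}

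Let $P$ be pseudo-integral. For a vertex $v$ we consider the lattice
\[
N_v=\{\xi\in\Z^2\mid\langle\xi,v\rangle\in\Z\}.
\]
Its index in $\Z^2$ is the denominator of $v$. By Lemma \ref{edges} it contains the primitive outer normals of both edges at $v$.

\begin{defi}
A \emph{regular cycle} of $P$ is a cyclic sequence of vectors $\xi_j\in\Z^2$, going once counterclockwise around the origin, such that each pair $(\xi_j,\xi_{j+1})$ lies in the outer normal cone of a vertex $v_j$ and is a basis of $N_{v_j}$. We call this pair a \emph{corner} at $v_j$. Its \emph{weight} is $1/n_j$, where $n_j=\det(\xi_j,\xi_{j+1})$ is the denominator of $v_j$.
\end{defi}

A vertex can carry several corners. Every regular cycle contains the primitive edge normals. To construct one, we subdivide each normal cone into cones spanned by bases of $N_v$. Every two-dimensional rational cone has a \emph{minimal} such subdivision, in which each inserted vector satisfies $\xi_{j-1}+\xi_{j+1}=k\xi_j$ for some integer $k\geq2$, see \cite[2.6]{Ful93}.

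Let $J(x,y)=(-y,x)$ and define $\lambda_j$ by $v_j-v_{j-1}=\lambda_jJ\xi_j$. So $\lambda_j$ is the length of the edge with normal $\xi_j$, or $0$ if there is no such edge. We also put
\[
H_j=\langle\xi_j,v_j\rangle\in\Z,\qquad r_j=\det(\xi_{j-1},\xi_{j+1}),\qquad \kappa_j=\frac{r_j}{n_{j-1}n_j}-\frac1{n_{j-1}}-\frac1{n_j}.
\]
With $\mu_j=(\xi_{j+1}-\xi_j)/n_j$ we have
\begin{equation}\label{relation}
n_j\xi_{j-1}+n_{j-1}\xi_{j+1}=r_j\xi_j\qquad\text{and}\qquad\mu_j-\mu_{j-1}=\kappa_j\xi_j .
\end{equation}
Finally, $e=\sum_j1/n_j$ denotes the total weight.

\begin{prop}\label{noether}
For every regular cycle of a pseudo-integral polygon we have
\[
e-\sum_j\kappa_j=12\qquad\text{and}\qquad\sum_jH_j\kappa_j=-b .
\]
\end{prop}

\begin{proof}
Let $C_j=\{x\mid\langle\xi_j,x\rangle\leq0,\ \langle\xi_{j+1},x\rangle\leq0\}$. Let $F_j(t,z)$ be the meromorphic continuation in $z$ of $\sum\exp\langle z,x\rangle$, summed over $x\in C_j\cap(\Z^2-tv_j)$. It is periodic in $t$ with period $n_j$.

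Brion's theorem \cite{Bri88} says that the exponential sum over the lattice points of a rational polygon is the sum of the corresponding meromorphic functions of its vertex cones. The indicator function of a vertex cone differs from the sum of those of the cones $v_j+C_j$ at this vertex by indicator functions of half-planes, and these contribute zero. Hence
\[
\sum_{x\in tP\cap\Z^2}\exp\langle z,x\rangle=\sum_j\exp(t\langle z,v_j\rangle)\,F_j(t,z).
\]
Fix a generic $z$, replace it by $\tau z$, and take the coefficient of $\tau^0$. This writes $\ehr_P(t)$ as a polynomial in $t$ with periodic coefficients. Its constant coefficient is $1$, so $\sum_j[\tau^0]F_j(t,\tau z)=1$ for all $t$.

We average over $t$. The cosets $\Z^2-tv_j$ for $t$ modulo $n_j$ partition the dual lattice of $N_{v_j}$, and $C_j$ is unimodular in this lattice. So, if $z=a\xi_j+a'\xi_{j+1}$, the mean value of $[\tau^0]F_j(t,\tau z)$ is
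\[
\frac1{n_j}[\tau^0]\frac1{(1-\exp(-\tau a))(1-\exp(-\tau a'))}=\frac1{12n_j}\Big(3+\frac a{a'}+\frac{a'}a\Big).
\]
With $\rho_j=\det(z,\xi_j)$ we have $a/a'=-\rho_{j+1}/\rho_j$. Collecting the terms with denominator $\rho_j$ and using \eqref{relation}, we get
\[
12=3e-\sum_j\frac{n_{j-1}\rho_{j+1}+n_j\rho_{j-1}}{n_{j-1}n_j\rho_j}=3e-\sum_j\frac{r_j}{n_{j-1}n_j}=e-\sum_j\kappa_j .
\]

For the second formula note that $\langle\mu_{j-1},J\xi_j\rangle=1$. Therefore
\[
\sum_jH_j\kappa_j=\sum_j\langle\mu_j-\mu_{j-1},v_j\rangle=-\sum_j\langle\mu_{j-1},v_j-v_{j-1}\rangle=-\sum_j\lambda_j=-b.\qedhere
\]
\end{proof}

\begin{rem}
For lattice polygons the first formula is Noether's formula for a smooth toric surface, see \cite[2.5]{Ful93} and \cite{PRV00}. In general it reads $K^2+e=12$ on the toric orbifold given by the $\xi_j$, in the spirit of Kawasaki's Riemann--Roch theorem \cite{Kaw79}. Lis \cite[Section 4]{Lis26} combined the classical formula with a similar Laurent expansion to prove $b\leq11$ for $i=1$.
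\end{rem}

The next lemma is a numerical counterpart of the cancelling singularities of Kasprzyk and Wormleighton \cite{KW18}.

\begin{lemma}\label{integrality}
Let $P$ be pseudo-integral and $a\geq1$. Suppose that for every vertex $v$ of denominator $a$ there is a lattice point $O$ with $\langle\xi,v-O\rangle=\langle\xi',v-O\rangle=1$, where $\xi,\xi'$ are the primitive edge normals at $v$ in counterclockwise order. Put $\hat v=a(v-O)$. Then the minimal subdivision at $v$ is
\[
\xi,\quad\xi+J\hat v,\quad\dotsc,\quad\xi+w_vJ\hat v=\xi'
\]
for some $w_v\geq1$, and the total weight $\sum_vw_v/a$ of these corners is an integer.
\end{lemma}

\begin{proof}
A common divisor of the coordinates of $\hat v$ divides $\langle\xi,\hat v\rangle=a$, and $v$ has denominator exactly $a$. So $\hat v$ is primitive. As $\xi'-\xi$ is orthogonal to $\hat v$, it is an integer multiple $w_vJ\hat v$. The listed vectors lie in $N_v$, and consecutive ones have determinant $a$. This proves the first claim.

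Let the interval of the incoming edge end at $A/a$, and let that of the outgoing edge start at $A'/a$. Then $\hat v\equiv AJ\xi\equiv A'J\xi'\pmod a$. From $J\xi'=J\xi-w_v\hat v$ we get
\[
w_v\equiv A^{-1}+(-A')^{-1}\pmod a.
\]
For $a\leq2$ this gives $a\mid w_v$. For $a\geq3$, the numbers $A/a$ and $-A'/a$ are exactly the elements of denominator $a$ of the multiset $M$ in Lemma \ref{edges}. They come in opposite pairs, so $a\mid\sum_vw_v$.
\end{proof}

\section{Pseudo-integral polygons with many boundary lattice points}

\begin{defi}
A pseudo-integral polygon with $i\geq1$ is in \emph{normal position} if it has an edge on the line $y=0$ and its projection to the $y$-axis is $[0,1+h]$ with $0<h<1$. It is \emph{critical} if in addition it has denominator $d\geq3$, satisfies $b\geq d(i-1)+9$, and
\[
\text{either}\quad h=\tfrac1d\qquad\text{or}\qquad h=\tfrac2d,\ i=2,\ d\geq5 .
\]
\end{defi}

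In normal position all interior lattice points lie on $y=1$, and the bottom edge has length at least $b-3$. By Lemma \ref{edges} there is a single \emph{top vertex} at height $1+h$. It is joined to the bottom edge by a \emph{left side} and a \emph{right side}.

The first step follows the arguments of \cite[3.1]{MAM17} and \cite[Sections 6 and 7]{Boh24}.

\begin{lemma}\label{position}
A pseudo-integral polygon $P$ with denominator $d\geq3$, $i\geq2$ and $b\geq d(i-1)+9$ is equivalent to a critical one.
\end{lemma}

\begin{proof}
We have $b\geq3i+6$. A line through an interior point contains only two boundary points, so $Q=\conv(P\cap\Z^2)$ is a polygon. If $Q$ had an interior lattice point, Scott's inequality would give $b\leq b(Q)\leq2i+6$. So $Q$ has none. It has more than six lattice points, hence we may assume $Q\subseteq\R\times[0,1]$ by \cite[4.1.2]{Koe91}. We may also assume that the line $y=1$ contains an interior lattice point of $P$. Then $y=0$ contains at least $b-2$ boundary lattice points, so it supports an edge.

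Let $W(y)$ be the length of the slice of $P$ at height $y$, and let $1+h$ be the maximal height. Since $W$ is concave and $W(1)\leq i+1$, we have
\[
W(y)\leq(i+1)\frac{1+h-y}h\qquad\text{for }0\leq y\leq1.
\]
From $W(0)\geq b-3\geq3(i+1)$ we get $h\leq\frac12$. So $P$ is in normal position, and the interior lattice points of $2P$ lie on the lines $y=1$ and $y=2$. There are fewer than $2W(\frac12)+1$ on the first line and at most $2i+1$ on the second. As $i(2P)=4i+b-3$ by Theorem \ref{MAW}, this gives $b<(i+1)/h+7$. Thus $(i+1)/h>d(i-1)+2$. Since $dh$ is a positive integer, only the two cases in the definition remain.
\end{proof}

From now on $P$ is critical. Let $m$ be the denominator of $h$. Then $m\in\{d,\frac d2\}$ and $m\geq3$.

\begin{lemma}\label{vertex}
Let $k$ be a divisor of $d$ that does not divide $dh$. Then each side has a vertex, other than the top vertex, whose denominator is not divisible by $k$.
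\end{lemma}

\begin{proof}
Suppose this fails for one side. The determinant of the two edge normals at a vertex $v$ is divisible by the index of $N_v$. Starting from the normal $(0,-1)$ of the bottom edge, we find inductively that every primitive edge normal $(q,p)$ of this side has $k\mid q$, and hence $\gcd(p,k)=1$. For the last edge and the top vertex $(x,1+h)$, the number $q\cdot dx+p(d+dh)$ is a multiple of $d$. So $k\mid dh$, a contradiction.
\end{proof}

We now fix a regular cycle. We cut the normal cone of the top vertex along $(0,m)$, which is primitive in its lattice $N_v$, and then subdivide all cones minimally. The right side receives a sequence
\[
\xi_0=(0,-1),\quad\xi_1,\ \dotsc,\ \xi_s,\quad\xi_{s+1}=(0,m),
\]
where $\xi_j=(q_j,p_j)$ and $q_j\geq1$ for $1\leq j\leq s$. We have $n_0=q_1$ and $n_s=mq_s$. We call $(\xi_s,\xi_{s+1})$ the \emph{top corner} of this side. Everything we say about the right side applies to the left side after a reflection.

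For a vector $\xi_j$ of the cycle we put
\[
\varepsilon_j=\langle\xi_j,v_j-O\rangle-1,
\]
where $O$ is the rightmost interior lattice point if $\xi_j$ has positive first coordinate, and the leftmost one otherwise. These numbers are non-negative integers. For the two vertical vectors the choice of $O$ does not matter: we get $0$ at the bottom and $mh-1$ at the top.

\begin{lemma}\label{identities}
Summing over the whole cycle, we have
\[
\sum_j\varepsilon_j\lambda_j=(i-1)(1-h)\qquad\text{and}\qquad e+\sum_j\varepsilon_j\kappa_j=12-b+(i-1)\Big(1+\frac1m\Big).
\]
\end{lemma}

\begin{proof}
Move the origin to the leftmost interior lattice point. Then $H_j=\varepsilon_j+1+(i-1)q_j$ for $1\leq j\leq s$, and $H_j=\varepsilon_j+1$ for all other vectors. We have $\sum_{j=1}^sq_j\lambda_j=1+h$. By \eqref{relation}, the sum $\sum_{j=1}^sq_j\kappa_j$ is the first coordinate of $\mu_s-\mu_0$, which is $-\frac1m-1$. The first formula now follows from $\sum\lambda_j=b$ and $\sum H_j\lambda_j=2\area(P)=2i+b-2$. The second follows from Proposition \ref{noether}.
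\end{proof}

Put $l_j=d\lambda_j\in\Z_{\geq0}$ and $c_j=\kappa_j+l_j$. Let $\theta=\frac1d$ if $h=\frac1d$, and $\theta=0$ if $h=\frac2d$. We call $\varepsilon_j(c_j-\theta l_j)$ the \emph{cost} of $\xi_j$, or of the edge with normal $\xi_j$. Let $Z$ be the sum of the weights of all corners and the costs of all non-vertical vectors.

\begin{lemma}\label{budget}
If $P$ is critical and $i\geq2$, then $Z\leq2+\frac2d$.
\end{lemma}

\begin{proof}
For $h=\frac1d$, Lemma \ref{identities} and $b\geq d(i-1)+9$ give
\[
Z=12-b+(i-1)\Big(1+\frac1d+\frac{(d-1)^2}d\Big)\leq3-(i-1)\Big(1-\frac2d\Big)\leq2+\frac2d.
\]
For $h=\frac2d$ and $i=2$ they give $Z\leq2+\frac1m-\varepsilon_{s+1}\kappa_{s+1}$. If $d$ is even, then $m=\frac d2$ and $\varepsilon_{s+1}=0$. If $d$ is odd, then $m=d$, $\varepsilon_{s+1}=1$, and the top vertex $v$ has denominator $d$. Here $r_{s+1}$ is a positive multiple of $d$, being the determinant of two vectors of $N_v$ in the normal cone. So $\kappa_{s+1}\geq-\frac1d$.
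\end{proof}

\section{The upper bound for the number of boundary lattice points}

We keep the notation of Section 5. An edge of one of the sides is \emph{deep} if $\varepsilon_j\geq1$. It is a \emph{spoke} if it has length $\frac1d$ and one endpoint is a lattice point. The other endpoint of a spoke has denominator $d$. The corners $(\xi_{j-1},\xi_j)$ and $(\xi_j,\xi_{j+1})$ are the \emph{end corners} of the edge with normal $\xi_j$.

\begin{lemma}\label{costs}
Let $1\leq j\leq s$. Write $c,l,r,n,n'$ for $c_j,l_j,r_j,n_{j-1},n_j$.
\begin{enumerate}
\item If $\xi_j$ is not an edge normal, then $c\geq0$.
\item If $\xi_j$ is an edge normal, then either $\frac r{nn'}\geq\frac1d$, or $r=0$, $s=1$ and $l\geq4$.
\item For a spoke we have $r\geq1$ and $c=\frac{r-1}d$.
\item For every other edge we have $c\geq l(\frac12-\frac1d)$ and $c>\frac ld$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $c=l-\frac1n-\frac1{n'}+\frac r{nn'}$. In (1) we have $n=n'$ and $r\geq2n$, since the subdivision is minimal.

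By \eqref{relation} we have $rq_j=n'q_{j-1}+nq_{j+1}$. So $r\geq0$, and $r=0$ only for $s=1$. In that case $mq_1=n_1\leq d$, hence $l=d(1+h)/q_1>m\geq3$. An edge normal is primitive, so \eqref{relation} also shows $\gcd(n,n')\mid r$. For $r>0$ this gives $\frac r{nn'}\geq\frac1{\lcm(n,n')}\geq\frac1d$. This proves (2), and (3) follows.

In (4), first let $l\geq2$. If $r\geq1$, then $c\geq l-1+(1-\frac1n)(1-\frac1{n'})\geq\frac l2$. If $r=0$, then $c\geq l-2\geq\frac l2$. Now let $l=1$. Then $n,n'\geq2$ and $\lcm(n,n')=d$. From $(n-2)(n'-2)\geq0$ and $r\geq1$ we get $c\geq\frac12-\frac1{nn'}\geq\frac12-\frac1d$. Since $(n,n')\neq(2,2)$, we also have $c>\frac r{nn'}\geq\frac1d$.
\end{proof}

So a cost can be negative only if $h=\frac1d$ and it belongs to a spoke with $r=1$. Such a spoke allows us to remove an interior lattice point, much as Proposition \ref{construction} adds one.

\begin{lemma}\label{reduction}
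Let $P$ be critical with $h=\frac1d$ and $i\geq2$, and suppose that it has a spoke with $r=1$. Then there is a critical polygon $P'$ with the same $d$ and $h$ that has a lattice vertex and satisfies $i(P')=i-1$ and $b(P')=b-d$.
\end{lemma}

\begin{proof}
Let the spoke have the normal $\xi_j$ and lie on the right side. Since $r_j=1$, the functions $H_{j\pm1}-\langle\xi_{j\pm1},\cdot\rangle$ are unimodular affine coordinates, and $P$ lies in their positive quadrant. By \eqref{relation} the spoke has the endpoints $(1,0)$ and $(0,\frac1d)$ in these coordinates, possibly after swapping them. We add to $P$ the triangle between the spoke and $(0,0)$. This amounts to omitting the inequality $\langle\xi_j,\cdot\rangle\leq H_j$ from those given by the cycle. So the result $P^+$ is a convex polygon with the same projection to the $y$-axis. It has a lattice vertex on its right side, and
\[
\ehr_{P^+}(t)=\ehr_P(t)+\sum_{Y\geq0}(t-dY)_+ .
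\]

Now apply the unimodular map $(x,y)\mapsto(x-(d+1-dy),y)$ to the right side of $P^+$ only. It fixes the top vertex and shortens the bottom edge by $d+1$, which is less than $b-3$. We obtain a polygon $P'$ of denominator $d$ with a lattice vertex. By \eqref{rows},
\[
\ehr_{P'}(t)=\ehr_P(t)-t^2-\frac d2(t^2+t).
\]
So $P'$ is pseudo-integral with the claimed invariants, and it is critical.
\end{proof}

\begin{prop}\label{irreducible}
If $P$ is critical and $i\geq2$, then $h=\frac1d$ and $P$ has a spoke with $r=1$.
\end{prop}

\begin{proof}
Suppose not. Then all terms of $Z$ are non-negative by Lemma \ref{costs}. We show $Z>2+\frac2d$, which contradicts Lemma \ref{budget}. Note that the two top corners have total weight at least $\frac2d$.

\emph{Case 1: no spoke is deep.} By Lemma \ref{identities}, the number $u=\sum\varepsilon_jl_j$ is at least $d-1$ for $h=\frac1d$, and it equals $d-2$ for $h=\frac2d$. By Lemma \ref{costs}(4) the total cost is positive, and it is at least $u(\frac12-\frac1d-\theta)$. Hence it is at least
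\[
\frac{(d-1)(d-4)}{2d}\quad\text{for }h=\frac1d,\qquad\qquad\frac{(d-2)^2}{2d}\quad\text{for }h=\frac2d .
\]
This exceeds $2$ for $d\geq9$ and $d\geq8$, respectively.

In the remaining cases with $d\neq6$, the number $d$ is a power of a prime that does not divide $dh$. By Lemma \ref{vertex} both sides then have a lattice vertex. Their weights and the positive cost add up to more than $2$.

For $d=6$ and $h=\frac16$ the cost is at least $\frac56$. By Lemma \ref{vertex} with $k=2$ and $k=3$, each side has weight at least $\frac12+\frac13$ below the top vertex. The sum is at least $\frac52$. For $d=6$ and $h=\frac13$ the cost is at least $\frac43$, and $k=3$ gives weight at least $\frac12$ on each side. The sum is at least $\frac73$.

\emph{Case 2: there is a deep spoke,} say on the right side. One of its end corners has weight $1$. The spoke provides a further positive term of $Z$, which we call the \emph{surplus}. If the other end corner is not the top corner, the surplus is its weight $\frac1d$. Otherwise the spoke has the normal $\xi_s$ and $r_s=mq_{s-1}\geq3$. Then its cost is positive, and we take this as the surplus.

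If the left side has a lattice vertex, we are done. Otherwise Lemma \ref{vertex} with $k=m$ gives a vertex $v$ on the left side whose denominator $a$ is not divisible by $m$. We have $2\leq a\leq\frac d2$, and the top vertex does not have denominator $a$.

Suppose that no deep edge ends at a vertex of denominator $a$. Then Lemma \ref{integrality} applies, since the bottom edge also has lattice distance $1$ from the interior lattice points. The corners at the vertices of denominator $a$ then have total weight at least $1$, and we are done again.

So let $E$ be a deep edge with an endpoint of denominator $a$. Let $X$ be its cost plus the weights of those end corners that are not at a lattice vertex. If $E$ has $\nu\in\{0,1\}$ lattice endpoints, then
\[
X\geq l(1-\theta)+\frac r{nn'}-\nu .
\]
We claim that $X\geq1+\frac1d-\theta$. For $\nu=0$ this follows from Lemma \ref{costs}(2). For $\nu=1$ we have $nn'=a\leq\frac d2$ and $l\geq\frac da\geq2$. Also $r\geq1$, because $E$ does not contain the top vertex. So $X\geq1+\frac2d-2\theta$, and the claim holds.

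If $h=\frac1d$, then $q_s=1$. An edge with normal $\xi_s$ then meets the line $y=1$ at the point $O+(\varepsilon_s+1,0)$, so it is not deep. Thus no end corner of $E$ is a top corner if $\theta=\frac1d$, and at most one is if $\theta=0$. In both cases, $X$ and the top corners not counted in $X$ add up to at least $1+\frac2d$. With the lattice corner of the spoke we reach $2+\frac2d$.

One positive term is still unused. It is the surplus if $E$ is on the left side, and the weight of a corner at $v$ if $E$ is on the right side.
\end{proof}

It remains to treat the polygons at which the reduction stops.

\begin{prop}\label{base}
If $P$ is critical with $i=1$ and has a lattice vertex, then $d=5$ and $b=9$.
\end{prop}

\begin{proof}
Here $h=\frac1d$. By Lemma \ref{identities} all edges have lattice distance $1$ from the interior lattice point $O$, so Lemma \ref{integrality} applies to every denominator. The vector $(0,d)$ is one of the vectors it lists at the top vertex. So it describes our cycle, all $\varepsilon_j$ vanish, and $e=12-b\leq3$. Each denominator that occurs contributes a positive integer to $e$.

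Suppose that one side has no lattice vertex. By Lemma \ref{vertex}, for each prime factor of $d$ this side has a vertex whose denominator is greater than $1$ and not divisible by that prime. These denominators divide $d$, so they are not all equal. Together with $1$ and $d$ we get four denominators, which is impossible. Hence both sides have a lattice vertex. It follows that $e=3$ and $b=9$. Moreover, each side has exactly one corner of weight $1$, there are exactly $d$ corners of weight $\frac1d$, and there are no others.

Consider the right side, and write $(q,p)$ for the normal of an edge. If the bottom vertex had denominator $d$, the first edge would have $d\mid q$. It would rise by a positive integer, so $q=d$ and it would end at $O+(\frac1d,0)$. The next edge would have $d\mid q$ again and would rise above the top vertex. So the bottom vertex is the lattice vertex. It has only one corner, so the first edge has $q=1$. There are two possibilities.

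\emph{Type I: the first edge reaches the top vertex.} Then the side has length $\frac{d+1}d$ and one corner of weight $\frac1d$.

\emph{Type II: the first edge ends at a lower vertex.} This is not a lattice point, so its height is $\frac Yd$ with $0<Y<d$. If it has $w$ corners, the next edge has $q=1+w(d-Y)$ by Lemma \ref{integrality}. This edge rises by at least $\frac qd$ and by at most $\frac{d+1-Y}d$. So $w=1$, and the edge has length $\frac1d$ and reaches the top vertex. At the top vertex the first coordinate of $\xi_j$ drops by $1$ with each corner, so there are $q=d+1-Y$ more corners on this side. Altogether the side has length $\frac{Y+1}d$ and $d+2-Y$ corners of weight $\frac1d$. As $q\geq2$, it has no lattice point on $y=1$.

Let $\sigma$ be the total length of both sides. The bottom edge is a lattice segment of length $b-\sigma$, so $\sigma\in\Z$. If both sides have type I, counting corners gives $d=2$, which is excluded. If both have type II, then $Y+Y'=d+4$ and $\sigma=\frac{d+6}d$. But in this case all boundary lattice points lie on the bottom edge, which forces $\sigma=1$. So there is one side of each type. Then $Y=3$ and $\sigma=\frac{d+5}d$, hence $d=5$.
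\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $d=2$ is contained in Theorem \ref{Bohnert}. Let $d\geq3$ and $b\geq d(i-1)+9$. By Lemma \ref{position} we may assume that $P$ is critical. We apply Proposition \ref{irreducible} and Lemma \ref{reduction} $i-1$ times. The result is a critical polygon of denominator $d$ with a lattice vertex, one interior lattice point and $b-d(i-1)$ boundary lattice points. Proposition \ref{base} gives $d=5$ and $b=d(i-1)+9$. Sharpness follows from Proposition \ref{examples}(1)--(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
We have $b\geq1$ by Lemma \ref{edges}. The upper bound is Theorem \ref{main} for $i\geq2$. For $i=1$, the largest values of $b$ for $d=3,4,5$ are $8,8,9$ by \cite[5.7]{Boh24}. All remaining pairs occur by Proposition \ref{examples}(1), (2) and (6).
\end{proof}

\begin{rem}
By Proposition \ref{examples}, the coefficient $d$ of $i$ in Theorem \ref{main} is optimal at least for $d\in\{2,3,4,5,9,11,12,16,36\}$. We do not know whether it is optimal for infinitely many $d$. For each fixed $i\geq2$ our results give
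\[
\frac34\leq\limsup_{d\to\infty}\frac{\log B(d,i)}{\log d}\leq1,
\]
where $d$ runs through the denominators that occur. The exact value remains open.
\end{rem}

\end{document}
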